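\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of the clique density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov bounded the number of $r$-cliques in graphs of given order and size
by minimizing a multilinear form. He found the minimum for $r=3,4$, and Reiher
later found it for all $r$. We give a short, self-contained proof for all $r$.

A minimal counterexample is shown to maximize its Lagrangian among all smaller
vertex weightings. The neighborhood of one vertex of maximum degree then gives
a contradiction.\bigskip

\textbf{AMS classification:} 05C35.

\textbf{Keywords:} \textit{clique density; weighted graphs; Bonferroni
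inequality.}
\end{abstract}

\section*{Introduction}

For graph terminology we refer to \cite{Bol98}. The number of complete
$r$-vertex subgraphs, or $r$-cliques, of a graph $G$ is denoted by $k_r(G)$.

How small can $k_r(G)$ be if $G$ has $n$ vertices and $m$ edges? Call the
minimum $k_r(n,m)$. Lov\'asz and Simonovits \cite{LoSi83} conjectured that it
is asymptotically attained by a complete multipartite graph whose classes have
equal size, except for one that may be smaller. Razborov \cite{Raz08} proved
this for $r=3$. Nikiforov \cite{Nik11} recast the question in terms of
multilinear forms and settled the cases $r=3,4$, and Reiher \cite{Rei16}
settled all cases. The result is now called the clique density theorem.

This note gives a much shorter proof of Nikiforov's theorem, which works for
every $r$ and so yields Reiher's theorem too. It needs only first derivatives
and the inequalities of Bonferroni and Bernoulli. No earlier result on cliques
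is used, not even Tur\'an's theorem.

\section{Main results}

We use the setting of \cite{Nik11}. Let $\mathcal{A}(n)$ consist of the
symmetric $n\times n$ matrices with zero diagonal and all entries in $[0,1]$.
Given $A=(a_{ij})\in\mathcal{A}(n)$, a vector
$\mathbf{x}=(x_1,\ldots,x_n)\geq0$, and a set
$X\subseteq[n]=\{1,\ldots,n\}$, put
\[
w_X=\prod_{i,j\in X,\ i<j}a_{ij}\ \prod_{i\in X}x_i,
\qquad
L_r(A,\mathbf{x})=\sum_{|X|=r}w_X .
\]
Let $\mathcal{S}_n(c)$ be the set of such pairs $(A,\mathbf{x})$ with
$L_1(A,\mathbf{x})=1$ and $L_2(A,\mathbf{x})=c$. If it is nonempty, then
$0\leq c\leq\frac12\left(1-\sum x_i^2\right)<\frac12$. The problem is to
minimize $L_r$ on $\mathcal{S}_n(c)$.

The answer is easiest to describe by interpolating binomial coefficients
linearly. For integers $r\geq2$, $s\geq1$ and real $t\in[s,s+1]$, set
\begin{equation}
g_r(t)=\binom{s}{r}+(t-s)\binom{s}{r-1}
=s\binom{s-1}{r-2}\left(\frac{t}{r-1}-\frac{s+1}{r}\right). \label{g}
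\end{equation}
This is the value of $L_r$ when all off-diagonal entries of $A$ are $1$ and
$\mathbf{x}$ is the $(s+1)$-vector $(1,\ldots,1,t-s)$. The function $g_r$ is
continuous on $[1,\infty)$ and vanishes on $[1,r-1]$. For $s<t<s+1$,
\begin{equation}
\frac{d}{dt}\,\frac{g_r(t)}{t^r}=s\binom{s-1}{r-2}\frac{s+1-t}{t^{r+1}}.
\label{dg}
\end{equation}
In particular, $\gamma(t)=g_2(t)/t^2$ is strictly increasing. Since
$\gamma(s)=(s-1)/(2s)$ for integers $s$, it maps $[1,\infty)$ onto $[0,1/2)$.
We can therefore define a continuous function $\varphi_r$ on $[0,1/2)$ by
\[
\varphi_r(\gamma(t))=g_r(t)/t^r .
\]

If $c=\gamma(t)>0$, then $\lceil t\rceil$ equals
$\xi=\xi(c)=\lceil1/(1-2c)\rceil$. Substituting $\alpha=\xi/t-1$ in (\ref{g})
gives the formula of \cite{Nik11}:
\[
\varphi_r(c)=\binom{\xi}{r}\frac{1}{\xi^r}(1+\alpha)^{r-1}
\bigl(1-(r-1)\alpha\bigr),
\qquad \alpha=\sqrt{1-\frac{2\xi c}{\xi-1}} .
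\]

\begin{theorem}\label{main}
Let $r\geq2$, $n\geq1$ and $c\in[0,1/2)$. Every
$(A,\mathbf{x})\in\mathcal{S}_n(c)$ satisfies
\begin{equation}
L_r(A,\mathbf{x})\geq\varphi_r(c). \label{ineq}
\end{equation}
Consequently, if $r\leq\xi(c)\leq n$, then
\[
\min\{L_r(A,\mathbf{x}):\ r\leq k\leq n,\ (A,\mathbf{x})\in\mathcal{S}_k(c)\}
=\varphi_r(c).
\]
\end{theorem}

The second assertion, for $r=3,4$, is the main theorem of \cite{Nik11}. It
follows from the first, because equality holds in (\ref{ineq}) for the
$\xi$-vector $\frac1t(1,\ldots,1,t-\xi+1)$ and the matrix whose off-diagonal
entries are all $1$. So only (\ref{ineq}) needs proof.

\subsection{The number of cliques}

Applying (\ref{ineq}) to the adjacency matrix of a graph and the vector
$(1/n,\ldots,1/n)$ gives the first inequality below. The second is also due to
Nikiforov \cite{Nik11}; for completeness we prove it in Section \ref{upper}.

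\begin{theorem}\label{approx}
If $r\geq3$, $n\geq1$ and $0\leq m\leq\binom n2$, then
\[
\varphi_r\left(\frac{m}{n^2}\right)n^r\leq k_r(n,m)
<\varphi_r\left(\frac{m}{n^2}\right)n^r+\frac{n^r}{n^2-2m}.
\]
\end{theorem}

\subsubsection*{Earlier proofs}

Nikiforov \cite{Nik11} reduces a minimal counterexample to a $(0,1)$-matrix.
He then shows that its graph is complete through a series of structural
claims, the last of which is proved separately for $r=3$ and $r=4$. Recently
Ma, Wang and Zhu \cite{MWZ26} gave a new induction on $r$, but it takes
Nikiforov's theorem for $r=3$ as its base. The extension by Li, Liu and Zhang
\cite{LLZ26} takes Reiher's theorem as its base.

The proof closest to ours is Reiher's \cite{Rei16}, which builds on
\cite{Nik11} and \cite{Raz08}. From it we take the choice of the
counterexample, the first-order conditions (Claim \ref{first}), and the use of
induction in weighted neighborhoods. His main inequality, which extends one of
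Razborov, is the average of our Claim \ref{max} over all neighborhoods. To
exploit the average he needs precise estimates for neighborhoods of every
size. These require a long analysis of implicitly defined functions
\cite[Section 4]{Rei16}. The corners of $\varphi_r$ need a further argument
\cite[Section 3]{Rei16}.

The new step is to avoid averaging. Claim \ref{max} holds for every smaller
weighting, so we may apply it to a single neighborhood, scaled down if
necessary. For a vertex of maximum degree, a crude Lipschitz bound on
$\varphi_r$ is then enough. A related slope bound occurs in
\cite[Claim 4.3]{Rei16}, and the use of a vertex of maximum degree recalls
Erd\H{o}s's proof of Tur\'an's theorem \cite{Erd70}. Our parametrization of
$\varphi_r$ also appears in \cite{LLZ26}, and Blekherman and Raymond
\cite{BlRa26} treat corners much as we do in Lemma \ref{slope}(i).

\section{Proof of Theorem \ref{main}}

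We need two facts about the slope of $\varphi_r$.

\begin{lemma}\label{slope}
Let $r\geq2$.

(i) If $t>1$ and $s=\lfloor t\rfloor$, then, as $\eta\to0$,
\[
\varphi_r(\gamma(t)+\eta)\geq\varphi_r(\gamma(t))
+\binom{s-1}{r-2}t^{2-r}\eta-o(|\eta|).
\]

(ii) If $q\geq1$ is an integer and $0\leq c'\leq c\leq\gamma(q)$, then
\[
0\leq\varphi_r(c)-\varphi_r(c')\leq\binom{q-1}{r-2}q^{2-r}(c-c').
\]
\end{lemma}

\begin{proof}
Dividing (\ref{dg}) by its case $r=2$, we get
\begin{equation}
\varphi_r'(\gamma(t))=\binom{s-1}{r-2}t^{2-r}\qquad(s<t<s+1). \label{dphi}
\end{equation}
This gives (i) when $t$ is not an integer. At $t=s$ the right derivative is
$\binom{s-1}{r-2}s^{2-r}$ and the left derivative is
$\binom{s-2}{r-2}s^{2-r}$, which is no larger. So (i) holds there too.

The right side of (\ref{dphi}) lies between $0$ and $\binom{s-1}{r-2}s^{2-r}$.
This bound is $0$ for $s<r-1$ and equals
$\frac{1}{(r-2)!}\prod_{i=1}^{r-2}(1-i/s)$ otherwise. Hence it is
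nondecreasing in $s$, and (ii) follows.
\end{proof}

\subsection*{A minimal counterexample}

Suppose that (\ref{ineq}) is false. Let $n$ be the least order for which it
fails for some $r$, and fix such an $r$. We have $r\geq3$, because
$\varphi_2(c)=c$. By compactness, choose $(A,\mathbf{p})$ maximizing
$\varphi_r(L_2)-L_r$ subject to $A\in\mathcal{A}(n)$, $\mathbf{p}\geq0$ and
$L_1=1$. Deleting an index of weight zero changes none of the forms, so the
minimality of $n$ gives $\mathbf{p}>0$. From now on we omit $A$ from the
notation.

Define $t$ by $L_2(\mathbf{p})=\gamma(t)$, and put
\[
s=\lfloor t\rfloor,\qquad \lambda=\binom{s-1}{r-2},\qquad
\mathbf{x}=t\mathbf{p}.
\]
Then, for some $\delta>0$,
\begin{equation}
L_1(\mathbf{x})=t,\qquad L_2(\mathbf{x})=g_2(t),\qquad
L_r(\mathbf{x})=g_r(t)-\delta. \label{x}
\end{equation}
In particular $g_r(t)>0$, so $t>r-1$, $s\geq r-1\geq2$ and $\lambda\geq1$.
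The weights $w_X$ below refer to $\mathbf{x}$.

Our first claim records what the minimality of $n$ gives.

\begin{claim}\label{ind}
Let $q$ be an integer, and let $\mathbf{y}\geq0$ be an $n$-vector with a zero
entry such that $u=L_1(\mathbf{y})\in[1,q]$. Set $D=g_2(u)-L_2(\mathbf{y})$.
Then, for every $l\geq2$,
\[
g_l(u)-L_l(\mathbf{y})\leq\binom{q-1}{l-2}\max(D,0).
\]
\end{claim}

\begin{proof}
After deleting the zero entry, we may apply (\ref{ineq}) to $\mathbf{y}/u$.
Thus
\[
g_l(u)-L_l(\mathbf{y})\leq
u^l\left(\varphi_l(\gamma(u))-\varphi_l(\gamma(u)-D/u^2)\right).
\]
Now use Lemma \ref{slope}(ii) and $u\leq q$.
\end{proof}

Next come the first-order conditions.

\begin{claim}\label{first}
There is a real number $\mu$ such that, for all distinct $i,j\in[n]$,
\begin{align}
\sum_{|X|=r,\ i\in X}w_X-\lambda\sum_{|X|=2,\ i\in X}w_X+\mu x_i&=0,
\label{vertex}\\
\sum_{|X|=r,\ i,j\in X}w_X-\lambda w_{\{i,j\}}&\leq0. \label{edge}
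\end{align}
\end{claim}

\begin{proof}
By Lemma \ref{slope}(i) and the choice of $(A,\mathbf{p})$, the polynomial
$L_r-\lambda t^{2-r}L_2$ has nonnegative derivative at $(A,\mathbf{p})$ in
every feasible direction. By homogeneity, the same holds for $L_r-\lambda L_2$
at $(A,\mathbf{x})$, under the constraint $L_1=t$.

As $\mathbf{x}>0$, we may shift weight from any index to any other. Hence the
derivatives of $L_r-\lambda L_2$ with respect to the $x_i$ have a common value
$-\mu$. Multiplying by $x_i$ gives (\ref{vertex}). We may also decrease any
positive $a_{ij}$, so the derivative with respect to it is at most $0$.
Multiplying by $a_{ij}$ gives (\ref{edge}), which is trivial if $a_{ij}=0$.
\end{proof}

The key observation is that these local conditions give a global bound on the
Lagrangian
\[
\Phi=L_r-\lambda L_2+\mu L_1 .
\]

\begin{claim}\label{max}
If $0\leq\mathbf{y}\leq\mathbf{x}$ entrywise, then
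$\Phi(\mathbf{y})\leq\Phi(\mathbf{x})$.
\end{claim}

\begin{proof}
Write $y_i=(1-b_i)x_i$ with $0\leq b_i\leq1$. Passing from $\mathbf{x}$ to
$\mathbf{y}$ multiplies $w_X$ by $\prod_{i\in X}(1-b_i)$. Bonferroni's
inequality gives
\[
\prod_{i\in X}(1-b_i)\leq1-\sum_{i\in X}b_i+\sum_{i,j\in X,\ i<j}b_ib_j,
\]
with equality if $|X|\leq2$. Therefore
\[
\Phi(\mathbf{y})\leq\Phi(\mathbf{x})-\sum_ib_iV_i+\sum_{i<j}b_ib_jE_{ij},
\]
where $V_i=0$ and $E_{ij}\leq0$ are the left sides of (\ref{vertex}) and
(\ref{edge}).
\end{proof}

To use Claim \ref{max}, we evaluate $\Phi(\mathbf{x})$. Set
$\mu_0=\frac{r-2}{r-1}\lambda s$. By (\ref{g}),
\begin{align}
g_{r-1}(u)&=\lambda u-\mu_0\qquad(s-1\leq u\leq s), \label{line}\\
rg_r(t)-2\lambda g_2(t)+\mu_0t&=0. \label{euler}
\end{align}
For $q\in\{s-1,s\}$, the slope of $g_r(u)-\lambda g_2(u)+\mu_0u$ on $[q,q+1]$
is $g_{r-1}(q)-\lambda q+\mu_0$, which is $0$ by (\ref{line}). So there is a
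constant $h$ such that
\begin{equation}
g_r(u)-\lambda g_2(u)+\mu_0u=h\qquad(s-1\leq u\leq s+1). \label{const}
\end{equation}
Summing (\ref{vertex}) over $i$ gives
$rL_r(\mathbf{x})-2\lambda L_2(\mathbf{x})+\mu t=0$. Comparing this with
(\ref{euler}) and using (\ref{x}) and (\ref{const}), we find that
\begin{equation}
\varepsilon:=\mu-\mu_0=\frac{r\delta}{t}>0,
\qquad
\Phi(\mathbf{x})=h-\delta+\varepsilon t=h+\frac{r-1}{r}\,\varepsilon t.
\label{value}
\end{equation}

\subsection*{The neighborhood of a vertex of maximum degree}

Choose $v$ maximizing the degree $d_v=\sum_ia_{vi}x_i$, and write $d=d_v$.
Since $\sum_ix_id_i=2L_2(\mathbf{x})=2t^2\gamma(t)$, we have
\begin{equation}
d\geq2t\gamma(t)\geq2s\gamma(s)=s-1. \label{deg}
\end{equation}
The neighborhood of $v$ is the vector
$\mathbf{z}=(a_{v1}x_1,\ldots,a_{vn}x_n)$. It satisfies $L_1(\mathbf{z})=d$,
and dividing (\ref{vertex}) for $i=v$ by $x_v$ gives
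\begin{equation}
L_{r-1}(\mathbf{z})=\lambda d-\mu_0-\varepsilon. \label{link}
\end{equation}
Put
\[
u=\min(d,s),\qquad \mathbf{y}=\frac ud\,\mathbf{z},\qquad
D=g_2(u)-L_2(\mathbf{y}).
\]
Then $0\leq\mathbf{y}\leq\mathbf{x}$, $y_v=0$ and
$L_1(\mathbf{y})=u\in[s-1,s]$. Thus Claims \ref{ind} and \ref{max} both apply
to $\mathbf{y}$.

\begin{claim}\label{sparse}
$D>0$.
\end{claim}

\begin{proof}
By Claim \ref{ind} with $l=r-1$ and $q=s$, it suffices to show that
$L_{r-1}(\mathbf{y})<g_{r-1}(u)$. If $d\leq s$, this follows from (\ref{line})
and (\ref{link}). If $d>s$, then $g_{r-1}(s)=\lambda s/(r-1)$ and Bernoulli's
inequality give
\[
L_{r-1}(\mathbf{z})<\lambda d-\mu_0
=g_{r-1}(s)\left(1+(r-1)\left(\frac ds-1\right)\right)
\leq g_{r-1}(s)\left(\frac ds\right)^{r-1},
\]
and we multiply by $(s/d)^{r-1}$.
\end{proof}

By (\ref{const}),
$\Phi(\mathbf{y})=h+\varepsilon u+\lambda D+L_r(\mathbf{y})-g_r(u)$. So Claim
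\ref{max} and (\ref{value}) yield
\begin{equation}
\lambda D+L_r(\mathbf{y})-g_r(u)\leq
\varepsilon\left(\frac{r-1}{r}\,t-u\right). \label{key}
\end{equation}
The left side is nonnegative, by Claim \ref{sparse} and Claim \ref{ind} with
$l=r$ and $q=s$. Hence
\[
u\leq\frac{r-1}{r}\,t\leq\frac{s}{s+1}\,t<s,
\]
so $u=d$ and $\mathbf{y}=\mathbf{z}$. Now (\ref{deg}) gives
$2\gamma(t)\leq d/t\leq(r-1)/r=2\gamma(r)$. It follows that
\[
t\leq r,\qquad d\leq r-1,\qquad g_r(d)=0 .
\]
Also, (\ref{deg}) and $t>r-1$ give $d\geq\frac{r-2}{r-1}\,t$. Returning to
(\ref{key}), we obtain
\[
D\leq\lambda D\leq\varepsilon t\left(\frac{r-1}{r}-\frac{r-2}{r-1}\right)
=\frac{\varepsilon t}{r(r-1)}\leq\frac{\varepsilon}{r-1}.
\]
On the other hand, (\ref{line}), (\ref{link}) and Claim \ref{ind} with
$l=q=r-1$ show that
\[
\varepsilon=g_{r-1}(d)-L_{r-1}(\mathbf{z})\leq(r-2)D .
\]
Thus $D\leq\frac{r-2}{r-1}D$, contrary to Claim \ref{sparse}. Theorem
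\ref{main} is proved. \hfill$\Box$

\section{Upper bounds on $k_r(n,m)$}\label{upper}

It remains to prove the second inequality of Theorem \ref{approx}. We use
Nikiforov's construction and concavity argument \cite{Nik11}, in condensed
form.

Let $T_s(N)$ be the $s$-partite Tur\'an graph of order $N$, and let $\rho$ be
the remainder of $N$ modulo $s$. A direct count and Maclaurin's inequality give
\begin{equation}
e(T_s(N))=\frac{s-1}{2s}N^2-\frac{\rho(s-\rho)}{2s}
\geq\frac{s-1}{2s}N^2-\frac s8,
\qquad
k_l(T_s(N))\leq\binom sl\left(\frac Ns\right)^l. \label{turan}
\end{equation}
The case $m=0$ is trivial, so choose $s$ with $1\leq s<n$ and
$e(T_s(n))<m\leq e(T_{s+1}(n))$.

\subsection*{The graphs $H_i$}

For $0\leq i\leq\lfloor n/(s+1)\rfloor$, let $H_i$ be the join of $T_s(n-i)$
with an independent set of size $i$. The first of these graphs is $T_s(n)$ and
the last is $T_{s+1}(n)$. Put $p=(n-i)/s$. Then $n/p=s+i/p\in[s,s+1]$, and
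with $c_i=\gamma(n/p)$, the estimates (\ref{turan}) give
\begin{equation}
e(H_i)\geq p^2g_2(n/p)-\frac s8=c_in^2-\frac s8,
\qquad
k_r(H_i)\leq p^rg_r(n/p)=\varphi_r(c_i)n^r. \label{Hi}
\end{equation}

\subsection*{Proof of Theorem \ref{approx}}

Choose $i$ with $e(H_i)<m\leq e(H_{i+1})$, and write
$m=(1-\theta)e(H_i)+\theta e(H_{i+1})$. The graph $H_{i+1}$ arises from $H_i$
by moving one vertex from a largest class of $T_s(n-i)$ to the independent
set. Hence both graphs are joins of the same graph $T$, formed by the other
$s-1$ classes, with a bipartite graph $B$ of the same order $b$. Such a join
has
\[
k_r(T)+b\,k_{r-1}(T)+e(B)\,k_{r-2}(T)
\]
$r$-cliques, which is an affine function of its number of edges. Deleting
$e(H_{i+1})-m$ edges from the bipartite part of $H_{i+1}$, we therefore get
\[
k_r(n,m)\leq(1-\theta)k_r(H_i)+\theta k_r(H_{i+1}).
\]

By (\ref{dphi}), $\varphi_r$ is concave on $[\gamma(s),\gamma(s+1)]$, which
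contains $c_i$ and $c_{i+1}$. By Lemma \ref{slope}(ii), it is nondecreasing
with slope at most $1$ on $[0,1/2)$. So (\ref{Hi}) gives
\[
k_r(n,m)\leq\varphi_r\bigl((1-\theta)c_i+\theta c_{i+1}\bigr)n^r
\leq\varphi_r\left(\frac m{n^2}\right)n^r+\frac s8\,n^{r-2}.
\]
Finally, $m>e(T_s(n))$, $s<n$ and (\ref{turan}) imply that
$n^2-2m<n^2/s+s/4<2n^2/s$. Hence $sn^{r-2}/8<n^r/(n^2-2m)$, as required.
\hfill$\Box$

\end{document}
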